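\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sk}{\mathcal{S}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\tD}{\widetilde{\mathbf{D}}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\one}{\mathbf{1}}

\title{A short proof of the exchangeable-pair theorem\\ for multivariate functional approximations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the abstract theorem of D\"obler and Kasprzak (2021) on Gaussian approximation of $\R^d$-valued c\`adl\`ag processes by exchangeable pairs. The Stein equation is verified by the chain rule for a function of three real variables, and the pair is handled by one Taylor expansion towards its midpoint. No Markov process, generator or semigroup theory is used. The argument halves the constant in the third-moment term, and the new constant is optimal. It also covers Gaussian mixture targets, for which we show that the original statement has to be amended.
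\end{abstract}

\section{Introduction}

Stein \cite{Stein72,Stein86} showed that the error in a normal approximation can be read off from the effect of a small, reversible perturbation of the random variable under study. Barbour \cite{Barbour} carried Stein's method over to approximation by Brownian motion. Exchangeable pairs entered this functional setting in the work of Kasprzak \cite{Kasprzak}, for real-valued processes. D\"obler and Kasprzak \cite[Theorem 4.1]{DK} then proved an abstract theorem for $\R^d$-valued processes, with a matrix in the regression condition, and applied it to weighted $U$-processes and to subgraph counts.

In this paper we prove their theorem directly from Taylor's formula and two symmetries: the rotation invariance of a pair of independent Gaussian copies, and the exchangeability of the given pair.

\subsection{Motivation}

The argument in \cite{DK} has two parts. The part printed there manipulates the exchangeable pair. The longer part is the solution of the Stein equation, \cite[Proposition 3.2]{DK}, which is quoted from earlier work. It requires an Ornstein--Uhlenbeck process on path space, the identification of its generator, and the inversion of that generator. The last step is delicate, since the semigroup is not strongly continuous on the space of functions in use \cite{KDV}. None of these objects is needed to state the final inequality, and our aim is a proof that does without them.

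\subsection{Contribution of the paper}

\begin{enumerate}
\item We prove \cite[Theorem 4.1]{DK} for Gaussian targets, together with the facts about the Stein equation on which it rests. The complete argument consists of the proofs of Proposition \ref{prop:stein} and Theorem \ref{thm:main}. It uses no result from the literature on Stein's method.
\item The constant $\|g\|_M/6$ in the first error term becomes $L_g/12$, where $L_g\le\|g\|_M$ is the Lipschitz constant of $D^2g$. The factor $1/12$ cannot be lowered (Section \ref{sec:sharp}). The non-degeneracy assumption on the target is removed.
\item The setting of \cite{DK} also admits Gaussian mixtures as targets. For these the inequality as printed is false. Section \ref{sec:mixture} gives a counterexample and shows that our proof yields the inequality once one expectation in it is amended. The targets in the applications in \cite{DK} are Gaussian, so this does not affect them.
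\end{enumerate}

\subsection{Stein's method of exchangeable pairs}

The starting point of the method, due to Stein \cite{Stein86}, is that an integrable antisymmetric function of an exchangeable pair $(W,W')$ has mean zero. The customary choice is
\[
\bigl(f'(W)+f'(W')\bigr)(W-W'),
\]
and its analogues appear in the multivariate theory \cite{RR,Meckes} and in \cite{Kasprzak,DK}. We use
\[
2f'\Bigl(\frac{W+W'}{2}\Bigr)(W-W')
\]
instead, so that a single expansion over half the distance suffices. The closest idea we know of is that of Fang and Koike \cite{FK}. They keep the customary function and use exchangeability a second time, on the Taylor remainder, to obtain fourth-moment bounds for smoother test functions.

\subsection{Functional Stein's method}

The Stein equation for a Gaussian law is usually treated in one of two ways. The first is the generator approach of Barbour \cite{Barbour} and G\"otze \cite{Gotze}, to whom the formula \eqref{eq:f} for the solution is due. On the Skorokhod space this approach was completed by Kasprzak, Duncan and Vollmer \cite{KDV}, and it is the one followed in \cite{Kasprzak2,Kasprzak,DK}.

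The second is Gaussian interpolation, which goes back to Slepian \cite{Slepian}; R\"ollin \cite{Rollin} explains its relation to Stein's method. One differentiates along the interpolation, expands the Gaussian element in scalar coordinates and integrates by parts in each of them. On path space, the work closest to our Proposition \ref{prop:stein} is that of Barbour, Ross and Zheng \cite{BRZ}, who solve the Stein equation for every Gaussian process with continuous paths. The targets in the applications in \cite{DK} have jumps.

We keep the classical interpolation but need neither coordinates nor a density. For each fixed path, the problem is reduced to a function on $\R^3$ that is radial in two of its variables, and the chain rule gives the relation \eqref{eq:radial} that we need. This relation is a form of Gaussian integration by parts, and we claim no novelty for the formula itself. Rotating two independent Gaussian copies is also a familiar device, notably in the argument of Maurey and Pisier \cite{Pisier}.

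\subsection{Structure of the paper}

Section \ref{sec:notation} fixes the notation. Section \ref{sec:setup} defines the target and solves the Stein equation. Section \ref{sec:main} contains the approximation theorem and completes its proof. Section \ref{sec:examples} deals with the optimality of the constant and with mixtures.

\section{Notation and the space $M$}\label{sec:notation}

Let $\Sk=D([0,1],\R^d)$ be the space of c\`adl\`ag paths, with the norm $\|w\|=\sup_t|w(t)|$. Values of paths are row vectors, so a matrix $\Lambda\in\R^{d\times d}$ acts by $(w\Lambda)(t)=w(t)\Lambda$. We write $D^kg$ for the $k$-th Fr\'echet derivative of $g:\Sk\to\R$, and give multilinear forms their operator norm. Conditional expectation given $\bY$ is denoted by $\E^{\bY}$.

The space $M$ consists of the twice Fr\'echet differentiable functions $g:\Sk\to\R$ for which
\[
L_g:=\sup_{w\ne w'}\frac{\|D^2g(w)-D^2g(w')\|}{\|w-w'\|}<\infty .
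\]
For $g\in M$ and $w,h\in\Sk$, integration along line segments gives
\begin{gather}
\bigl\|Dg(w+h)-Dg(w)-D^2g(w)[\,\cdot\,,h]\bigr\|\le\tfrac12L_g\|h\|^2,\label{eq:taylor}\\
\|D^kg(w)\|\le C(1+\|w\|)^{3-k},\qquad k=0,1,2.\label{eq:growth}
\end{gather}
Here and below, $C$ depends only on $g$ and may change from line to line. By \eqref{eq:growth}, the cubic growth required in \cite{DK} is automatic, so $M$ is the space used there. The norm $\|g\|_M$ of \cite{DK} is the sum of $L_g$ and three non-negative terms. In particular, $L_g\le\|g\|_M$.

Random paths are measurable with respect to the $\sigma$-field generated by the coordinate maps. Test functions are taken to be measurable too, as is implicit whenever $\E g(\bY)$ is written. (For paths in a separable subspace, continuity is enough.) Since the vector operations are measurable and derivatives are limits of difference quotients, all the expressions below are then measurable.

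\section{Setting up Stein's method}\label{sec:setup}

\subsection{Target measure}

Let $\xi=(\xi_1,\dots,\xi_N)$ be a centred Gaussian vector with an arbitrary covariance matrix, and let $J_1,\dots,J_N\in\Sk$. The target is
\begin{equation}\label{eq:target}
\bD=\sum_{\alpha=1}^N\xi_\alpha J_\alpha .
\end{equation}
The process $\bD_n$ of \cite[(3.1)]{DK} has this form. There $N=dn^m$, and the $J_\alpha$ are the paths $J^{(k)}_{i_1,\dots,i_m}e_k$, where $e_k$ is the $k$-th unit vector of $\R^d$. The $J_\alpha$ are non-random until Section \ref{sec:mixture}.

Let $\tD$ be obtained from \eqref{eq:target} by replacing $\xi$ with an independent copy. Then
\begin{equation}\label{eq:stable}
\E\|\bD\|^3=\E\|\tD\|^3<\infty
\qquad\text{and}\qquad
b\bD+c\tD\overset{d}{=}\sqrt{b^2+c^2}\,\bD\quad(b,c\in\R).
\end{equation}

\subsection{Stein equation}

For $g\in M$ and $w\in\Sk$, put $\bX_s=sw+\sqrt{1-s^2}\,\bD$ and define $f=\phi(g)$ by
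\begin{equation}\label{eq:f}
f(w)=-\int_0^1\E\bigl[g(\bX_s)-g(\bD)\bigr]\,\frac{ds}{s}.
\end{equation}
The substitution $s=e^{-u}$ shows that this is the function used in \cite{DK}, namely their $\phi_n$ applied to $g-\E g(\bD)$.

\begin{proposition}\label{prop:stein}
Let $g\in M$. Then $f=\phi(g)$ is well defined, belongs to $M$ and satisfies $L_f\le L_g/3$. Moreover, for every $w\in\Sk$,
\begin{equation}\label{eq:stein}
g(w)-\E g(\bD)=-Df(w)[w]+\E D^2f(w)[\bD,\bD].
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1.} The integrand $F_s(w)=s^{-1}\bigl(g(\bX_s)-g(\bD)\bigr)$ satisfies
\[
DF_s(w)=Dg(\bX_s),\qquad D^2F_s(w)=sD^2g(\bX_s),\qquad L_{F_s}\le s^2L_g .
\]
Since $\|\bX_s-\bD\|\le s(\|w\|+\|\bD\|)$, the mean value theorem and \eqref{eq:growth} bound $F_s$, $DF_s$ and $D^2F_s$ at $w$ by $C(1+\|w\|+\|\bD\|)^3$, uniformly in $s$. For increments $\|h\|\le1$, the first-order Taylor remainders of $F_s$ and $DF_s$ are at most $C(1+\|w\|+\|\bD\|)\|h\|^2$. These bounds are integrable, so $f$ is well defined and may be differentiated twice under the integral:
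\begin{equation}\label{eq:derivatives}
Df(w)[h]=-\int_0^1\E Dg(\bX_s)[h]\,ds,\qquad
D^2f(w)[h,k]=-\int_0^1s\,\E D^2g(\bX_s)[h,k]\,ds .
\end{equation}
Also $L_f\le L_g\int_0^1s^2\,ds=L_g/3$, and hence $f\in M$.

\textbf{Step 2.} Fix $w$ and consider the function of three real variables
\[
G(a,b,c)=\E g(aw+b\bD+c\tD).
\]
By \eqref{eq:growth} and dominated convergence, $G$ is of class $C^2$, and its partial derivatives $G_a,G_b,G_{cc}$ may be computed under the expectation. By \eqref{eq:stable},
\[
G(a,b,c)=G\bigl(a,\sqrt{b^2+c^2},0\bigr).
\]
For $b>0$, the map $c\mapsto\sqrt{b^2+c^2}$ has first derivative $0$ and second derivative $1/b$ at $c=0$. Differentiating twice in $c$ at $c=0$ therefore gives
\begin{equation}\label{eq:radial}
G_{cc}(a,b,0)=G_b(a,b,0)/b .
\end{equation}
Along the quarter circle $\gamma(s)=(s,\sqrt{1-s^2},0)$, it follows that
\[
\frac{d}{ds}G(\gamma(s))=G_a(\gamma(s))-s\,G_{cc}(\gamma(s))
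=\E Dg(\bX_s)[w]-s\,\E D^2g(\bX_s)[\tD,\tD],\qquad 0\le s<1.
\]
The right-hand side is continuous on $[0,1]$, and the values of $G\circ\gamma$ at $0$ and $1$ are $\E g(\bD)$ and $g(w)$. Integrating and using \eqref{eq:derivatives}, we obtain
\begin{equation}\label{eq:Q}
g(w)-\E g(\bD)=-Df(w)[w]+Q(w),\qquad
Q(w):=-\int_0^1s\,\E D^2g(\bX_s)[\tD,\tD]\,ds .
\end{equation}
Finally, $\tD$ is an independent copy of $\bD$, so \eqref{eq:derivatives} gives $Q(w)=\E D^2f(w)[\bD,\bD]$.
\end{proof}

\section{The abstract approximation theorem}\label{sec:main}

As in \cite{DK}, the expectations appearing in the next statement are understood to exist. They all do if $\E\|\bY\|^3<\infty$. The target $\bD$ is taken independent of the pair.

\begin{theorem}\label{thm:main}
Let $(\bY,\bY')$ be an exchangeable pair of $\Sk$-valued random elements, let $\Delta=\bY-\bY'$ and let $\Lambda\in\R^{d\times d}$. Let $g\in M$ and $f=\phi(g)$, and suppose that
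\begin{equation}\label{eq:regression}
Df(\bY)[\bY]=2\,\E^{\bY}Df(\bY)[\Delta\Lambda]+R_f
\end{equation}
for a random variable $R_f=R_f(\bY)$. Then
\[
\bigl|\E g(\bY)-\E g(\bD)\bigr|\le\epsilon_1+\epsilon_2+\epsilon_3,
\]
where
\begin{align*}
\epsilon_1&=\frac{L_g}{12}\,\E\bigl[\|\Delta\Lambda\|\,\|\Delta\|^2\bigr],\\
\epsilon_2&=\bigl|\E D^2f(\bY)[\Delta\Lambda,\Delta]-\E D^2f(\bY)[\bD,\bD]\bigr|,\\
\epsilon_3&=|\E R_f|.
\end{align*}
\end{theorem}

\begin{remark}[Comparison with the original statement]
In \cite[Theorem 4.1]{DK}, condition \eqref{eq:regression} is assumed for all $f\in M$, which includes $\phi(g)$ by Proposition \ref{prop:stein}. The terms $\epsilon_2$ and $\epsilon_3$ there are the same as here, and $\epsilon_1$ has $\|g\|_M/6$ in place of $L_g/12$. Thus Theorem \ref{thm:main} implies that result for every Gaussian target allowed in \cite{DK}. The only further property of $\phi(g)$ used in the applications there is the bound on $L_f$, which is part of Proposition \ref{prop:stein}.
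\end{remark}

\begin{remark}[Other targets]
The representation \eqref{eq:target} serves only to check \eqref{eq:stable}. The same proof therefore applies to any centred Gaussian process with c\`adl\`ag paths and $\E\|\bD\|^3<\infty$, with $\tD$ an independent copy.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may assume that $\epsilon_1<\infty$. Let $\bH=(\bY+\bY')/2=\bY-\Delta/2$. Applying \eqref{eq:taylor} to $f$ at $\bY$, with $h=-\Delta/2$, gives
\begin{equation}\label{eq:midpoint}
2Df(\bH)[\Delta\Lambda]=2Df(\bY)[\Delta\Lambda]-D^2f(\bY)[\Delta\Lambda,\Delta]+\rho,
\qquad |\rho|\le\frac{L_f}{4}\|\Delta\Lambda\|\,\|\Delta\|^2 .
\end{equation}
Since $L_f\le L_g/3$, we have $\E|\rho|\le\epsilon_1$. In particular, the left-hand side of \eqref{eq:midpoint} is integrable. It changes sign when $\bY$ and $\bY'$ are swapped, so its mean is zero. Taking expectations and using \eqref{eq:regression}, we get
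\[
\E Df(\bY)[\bY]=\E D^2f(\bY)[\Delta\Lambda,\Delta]+\E R_f-\E\rho .
\]
Now put $w=\bY$ in \eqref{eq:stein} and take expectations. This yields
\[
\E g(\bY)-\E g(\bD)=\E\rho+\Bigl(\E D^2f(\bY)[\bD,\bD]-\E D^2f(\bY)[\Delta\Lambda,\Delta]\Bigr)-\E R_f ,
\]
and the three terms on the right are bounded in absolute value by $\epsilon_1$, $\epsilon_2$ and $\epsilon_3$.
\end{proof}

\section{Optimality of the constant and Gaussian mixtures}\label{sec:examples}

In the two examples of this section, $d=1$ and $\one$ denotes the path that is identically equal to $1$.

\subsection{Example: the constant $1/12$}\label{sec:sharp}

Let $\bY=\pm\one$ with equal probabilities, $\bY'=-\bY$ and $\Lambda=1/4$. Then $2\Delta\Lambda=\bY$, so $R_f=0$. Take
\[
g(w)=\tfrac16|w(0)|^3-\tfrac13w(0)^2,
\]
for which $D^2g(w)[h,k]=\bigl(|w(0)|-\tfrac23\bigr)h(0)k(0)$ and $L_g=1$. Let $\bD=\sigma\xi\one$, with $\xi$ standard normal.

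For $\sigma=0$, formula \eqref{eq:derivatives} gives
\[
D^2f(w)[h,k]=\tfrac13\bigl(1-|w(0)|\bigr)h(0)k(0).
\]
This vanishes at $w=\bY$, so $\epsilon_2=0$. Hence
\[
|\E g(\bY)-\E g(\bD)|=\tfrac16=\epsilon_1+\epsilon_2+\epsilon_3 .
\]
Both sides of the inequality in Theorem \ref{thm:main} are continuous in $\sigma$. Therefore $1/12$ cannot be replaced by a smaller number, even for non-degenerate targets.

\subsection{Gaussian mixture targets}\label{sec:mixture}

The setting of \cite{DK} allows $J=(J_1,\dots,J_N)$ to be random and independent of $\xi$. In that case we let $\tD$ be built from the \emph{same} $J$ and from a copy of $\xi$ that is independent of $(\xi,J)$. We define $f$ by \eqref{eq:f} and $Q$ by \eqref{eq:Q}, as before.

\begin{proposition}\label{prop:mixture}
Suppose that $J$ is random and independent of $\xi$, and that $\E\|\bD\|^3<\infty$. Then Theorem \ref{thm:main} holds with
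\[
\epsilon_2=\bigl|\E D^2f(\bY)[\Delta\Lambda,\Delta]-\E Q(\bY)\bigr|,
\]
and with $\epsilon_1$ and $\epsilon_3$ unchanged.
\end{proposition}

\begin{proof}
Conditioning on $J$ shows that \eqref{eq:stable} still holds. The proof of Proposition \ref{prop:stein}, up to and including \eqref{eq:Q}, uses nothing else about $\bD$ and $\tD$. The proof of Theorem \ref{thm:main} now applies with \eqref{eq:Q} in place of \eqref{eq:stein}.
\end{proof}

For non-random $J$, this is Theorem \ref{thm:main} again. For random $J$, the quantity $\E D^2f(w)[\bD,\bD]$ involves two independent copies of $J$, one in $\bD$ and one inside $f$, whereas $Q(w)$ involves only one. The following example shows that the amendment is necessary.

Let $\bD=\xi J$, where $\xi\sim\mathcal N(0,2)$ and $J$ equals $0$ or $\one$ with equal probabilities. Then $\E\bD(0)^2=1$. For independent standard normal variables $W,W'$ and $0<r<1$, put
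\[
\bY=W\one,\qquad \bY'=\bigl(rW+\sqrt{1-r^2}\,W'\bigr)\one,\qquad \Lambda=\frac1{2(1-r)} .
\]
This pair is exchangeable and satisfies \eqref{eq:regression} with $R_f=0$ for every $f\in M$. Moreover,
\[
\E\bigl[\|\Delta\Lambda\|\,\|\Delta\|^2\bigr]=\sqrt{2(1-r)}\;\E|W|^3,
\qquad
\Lambda\,\E^{\bY}\Delta(0)^2=1+\frac{1-r}{2}(W^2-1).
\]
Take $g(w)=\cos w(0)$. By \eqref{eq:f} and \eqref{eq:derivatives}, $f(w)=u(w(0))$ for a function $u$ with $|u''|\le1/2$. The unamended term $\epsilon_2$ equals
\[
\frac{1-r}{2}\,\bigl|\E\bigl[u''(W)(W^2-1)\bigr]\bigr| .
\]
So the bound of \cite[Theorem 4.1]{DK} tends to $0$ as $r\uparrow1$. However, for every $r$,
\[
\E g(\bD)-\E g(\bY)=\tfrac12(1+e^{-1})-e^{-1/2}=\tfrac12\bigl(1-e^{-1/2}\bigr)^2>0 .
\]

\begin{thebibliography}{99}

\bibitem{Barbour}
A.~D. Barbour, \emph{Stein's method for diffusion approximations}, Probab. Theory Related Fields \textbf{84} (1990), 297--322.

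\bibitem{BRZ}
A.~D. Barbour, N.~Ross and G.~Zheng, \emph{Stein's method, Gaussian processes and Palm measures, with applications to queueing}, Ann. Appl. Probab. \textbf{33} (2023); arXiv:2110.10365.

\bibitem{DK}
C.~D\"obler and M.~J. Kasprzak, \emph{Stein's method of exchangeable pairs in multivariate functional approximations}, Electron. J. Probab. \textbf{26} (2021), no.~28, 1--50.

\bibitem{FK}
X.~Fang and Y.~Koike, \emph{New error bounds in multivariate normal approximations via exchangeable pairs with applications to Wishart matrices and fourth moment theorems}, Ann. Appl. Probab. \textbf{32} (2022); arXiv:2004.02101.

\bibitem{Gotze}
F.~G\"otze, \emph{On the rate of convergence in the multivariate CLT}, Ann. Probab. \textbf{19} (1991), 724--739.

\bibitem{Kasprzak}
M.~J. Kasprzak, \emph{Functional approximations via Stein's method of exchangeable pairs}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{56} (2020), 2540--2564.

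\bibitem{Kasprzak2}
M.~J. Kasprzak, \emph{Stein's method for multivariate Brownian approximations of sums under dependence}, Stochastic Process. Appl. \textbf{130} (2020), 4927--4967.

\bibitem{KDV}
M.~J. Kasprzak, A.~B. Duncan and S.~J. Vollmer, \emph{Note on A.~Barbour's paper on Stein's method for diffusion approximations}, Electron. Commun. Probab. \textbf{22} (2017), no.~23, 1--8.

\bibitem{Meckes}
E.~Meckes, \emph{On Stein's method for multivariate normal approximation}, IMS Collections \textbf{5} (2009), 153--178.

\bibitem{Pisier}
G.~Pisier, \emph{Probabilistic methods in the geometry of Banach spaces}, Probability and Analysis (Varenna, 1985), Lecture Notes in Math. \textbf{1206}, Springer, 1986, 167--241.

\bibitem{RR}
G.~Reinert and A.~R\"ollin, \emph{Multivariate normal approximation with Stein's method of exchangeable pairs under a general linearity condition}, Ann. Probab. \textbf{37} (2009), 2150--2173.

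\bibitem{Rollin}
A.~R\"ollin, \emph{Stein's method in high dimensions with applications}, Ann. Inst. H. Poincar\'e Probab. Statist. \textbf{49} (2013); arXiv:1101.4454.

\bibitem{Slepian}
D.~Slepian, \emph{The one-sided barrier problem for Gaussian noise}, Bell System Tech. J. \textbf{41} (1962), 463--501.

\bibitem{Stein72}
C.~Stein, \emph{A bound for the error in the normal approximation to the distribution of a sum of dependent random variables}, Proc. Sixth Berkeley Symp. Math. Statist. Probab. \textbf{2} (1972), 583--602.

\bibitem{Stein86}
C.~Stein, \emph{Approximate Computation of Expectations}, IMS Lecture Notes Monogr. Ser. \textbf{7}, 1986.

\end{thebibliography}

\end{document}
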